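\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\clE}{\mathcal{E}}
\newcommand{\clZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Maximal Correlation and the Spectral Gap\\ of Markov Random Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If the Glauber dynamics of a Markov random field has a spectral gap, then the
maximal correlation between any two sets of sites decays exponentially in their
distance, whatever their sizes. We show that the converse is false. There is a
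ferromagnetic Ising model, with fixed coupling and fixed uniform field on graphs
of fixed degree, whose maximal correlations all decay exponentially and whose
spectral gap is exponentially small in the number of sites. With hard constraints
the converse already fails in the plane: there is a one-dependent Markov field on
$\Z^2$ for which no block dynamics has a gap. In the other direction, for planar
fields with uniformly positive conditional probabilities, we show that a gap
follows as soon as one maximal correlation coefficient is bounded away from one.
No conditioned measure enters this criterion. It also holds for chains, and for
ferromagnets in zero field on every graph of bounded degree.
\end{abstract}

\section{Introduction and Main Results}

Much of the theory of Markov chain Monte Carlo for spin systems turns on the
relation between decay of correlations in space and convergence in time. The
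classical equivalence theorems assume decay of correlations for a whole family of
measures, obtained by fixing the spins outside a region in every possible way;
see \cite{SZ,MOS,Mar}. The spectral gap, however, is a property of a single
measure. In this paper we ask whether the correlations of that measure alone
determine whether it has a gap.

Let $G$ be a graph of maximal degree at most $\Delta$, with graph distance $d$,
and let $V$ be a finite set of vertices. When $G=\Z^d$, two sites are adjacent if
their $\ell_\infty$-distance is one. For $U\subset V$, write $\partial U$ for the
set of sites of $V\setminus U$ adjacent to $U$. A family $X=\{X_v:v\in V\}$ of
finite-valued random variables is a \emph{Markov field} if, for each $U$, the
conditional law of $X_U$ given $X_{V\setminus U}$ depends only on
$X_{\partial U}$. It is \emph{$\epsilon$-positive} if, given the other sites,
each $X_v$ takes each of its values with probability at least $\epsilon$.

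Put $\Var_U f=\Var(f\,|\,X_{V\setminus U})$ and
$B(v,k)=\{u\in V:d(u,v)\le k\}$. The dynamics that resamples each block $B(v,k)$
at rate one has Dirichlet form and spectral gap
\[
\clE_k(f)=\sum_{v\in G}\E\,\Var_{B(v,k)}f,
\qquad
\gamma_k=\inf_{\Var f>0}\frac{\clE_k(f)}{\Var f}.
\]
The case $k=0$ is Glauber dynamics. Our interest throughout is in bounds that do
not depend on $V$.

\subsection{Maximal correlation}

The \emph{interlaced maximal correlation coefficients} of $X$ are
\[
\rho(m)=\sup\bigl\{\operatorname{Corr}\bigl(f(X_S),g(X_T)\bigr):\ d(S,T)\ge m\bigr\},
\qquad m\ge1,
\]
where the supremum is over all $S,T\subset V$ and all $f,g$ of positive variance,
and an empty supremum is zero. These are the coefficients denoted by $\rho^*$ in
\cite{Bra05}. There is no prefactor depending on $S$ or $T$, and $f$ and $g$ may
be indicators of arbitrarily rare events.

A spectral gap forces these coefficients to decay. Versions of the following
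statement appear in \cite{BKMP,KB}; a proof is included at the end of
Section~\ref{s:proofs}.

\begin{proposition}\label{p:forward}
For every Markov field and every $k\ge0$, with $D=(\Delta+1)^{2k+1}-1$,
\[
\rho(m)\le\bigl(1+\gamma_k/D^2\bigr)^{-\frac12\lfloor m/(2k+1)\rfloor},
\qquad m\ge1.
\]
\end{proposition}

The question of a converse goes back at least to Berger, Kenyon, Mossel and Peres
\cite{BKMP}, who considered the weaker, point-to-set form of decay. On trees, a
converse was proved by Martinelli, Sinclair and Weitz \cite{MSW}. Peyre
\cite{Pey} obtains a gap from maximal correlation bounds that hold under
conditioning. Kastoryano and Brand\~ao \cite{KB}, in the wider setting of
commuting quantum Hamiltonians, call the exponential decay of $\rho$ \emph{weak
clustering}. They characterize the gap by a conditional version, \emph{strong
clustering}, and they show that the weak form is sufficient in one dimension. To
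our knowledge, its sufficiency in general has remained open, even for classical
fields.

\subsection{Chains and ferromagnets}

There are two classes of fields for which a converse follows readily from known
arguments. In both, one coefficient is enough. The first is the classical
counterpart of the one-dimensional result of \cite{KB}, and it allows hard
constraints.

\begin{proposition}\label{p:chain}
For a Markov field on a subset of $\Z$ and any $m\ge1$, we have
$\gamma_{m-1}\ge1-\rho(m)$.
\end{proposition}

The second is obtained by combining a variance bound of Bradley \cite{Bra92} with
the method of Bauerschmidt and Dagallier \cite{BD}.

\begin{proposition}\label{p:ferro}
Let $X\in\{-1,1\}^V$ have law proportional to
$\exp(\sum_{\{u,v\}}J_{uv}x_ux_v)$, where the sum is over edges and
$0\le J_{uv}\le\beta$. If $\rho(m)<1$, then
\[
\gamma_0\ge\exp\Bigl(-2\beta\Delta(\Delta+1)^m\,\frac{1+\rho(m)}{1-\rho(m)}\Bigr).
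\]
\end{proposition}

\subsection{Failure of the converse}

Our main results show that weak clustering does not imply a gap, and that the
implication fails just outside each of these two classes. First,
Proposition~\ref{p:ferro} does not survive the addition of a uniform field.

\begin{theorem}\label{t:ising}
Let $G$ be a connected $\Delta$-regular graph with vertex set $V$ and
$n=|V|\ge100$. Suppose that all its adjacency eigenvalues except the largest lie
in $[-\Delta/100,\Delta/100]$. Let $X\in\{-1,1\}^V$ have law proportional to
\begin{equation}\label{e:ising}
\exp\Bigl(\frac{24}{\Delta}\sum_{\{u,v\}}x_ux_v+2\sum_vx_v\Bigr),
\end{equation}
where the first sum is over edges. There are constants $C,c>0$, depending only on
$\Delta$, such that
\[
\rho(m)\le Ce^{-cm},\qquad m\ge1.
\]
On the other hand, for each $k\ge0$ we have $\gamma_k\le e^{-9n}$ once
$n\ge n_0(\Delta,k)$.
\end{theorem}

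Such graphs exist with $\Delta=40000$ and $n$ arbitrarily large, since the
nontrivial eigenvalues of a random regular graph have modulus at most
$2\sqrt{\Delta-1}+o(1)$ with high probability \cite{Fri}. We have not tried to
optimize the constants. The slow mixing is ordinary metastability. The content of
the theorem is that no pair of distant sets can both detect the metastable phase.

Second, Proposition~\ref{p:chain} does not extend to two dimensions, even when
distant sets are exactly independent.

\begin{theorem}\label{t:plane}
For every $L\ge2$ there is a Markov field on $\{0,\ldots,L\}^2\subset\Z^2$, with
at most $256$ values per site, such that $\rho(2)=0$, and $\gamma_k=0$ whenever
$2k+1<L$.
\end{theorem}

Placing independent copies with $L\to\infty$ far apart, with a constant symbol
elsewhere, gives one Markov field on all of $\Z^2$ that is one-dependent and has
no gap for any block size. The field is built from the cycles of a cellulation of
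the projective plane. The same cycle space underlies the quantum codes of
Freedman and Meyer \cite{FM}.

\subsection{Positive fields in the plane}

The example in Theorem~\ref{t:ising} is uniformly positive but not planar, and
the one in Theorem~\ref{t:plane} is planar but has hard constraints. No example
can be both planar and uniformly positive.

\begin{theorem}\label{t:positive}
For each $\epsilon>0$ and $m\ge1$ there is a constant $c(\epsilon,m)>0$ such that
every $\epsilon$-positive Markov field on a finite subset of $\Z^2$ satisfies
\[
\gamma_0\ge c(\epsilon,m)\,\bigl(1-\rho(m)\bigr).
\]
\end{theorem}

Together with Proposition~\ref{p:forward}, this shows that three properties of a
family of such fields are equivalent: a uniform gap, uniform exponential decay of
$\rho$, and a uniform bound $\rho(m)\le\theta<1$ for one $m$. As in the theorem
of Martinelli, Olivieri and Schonmann \cite{MOS}, the reason is that a strip
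cannot order. Here the hypothesis concerns one measure only, and neither
translation invariance nor any regularity of $V$ is needed.

Two restricted forms of the question are not decided by these results. One is
that of uniformly positive fields on $\Z^d$ with $d\ge3$. The other is that of
translation-invariant planar fields with hard constraints.

\medskip

Section~\ref{s:projections} collects three lemmas on conditional expectations.
All the results above are proved in Section~\ref{s:proofs}.

\section{Projections and Maximal Correlation}\label{s:projections}

We work in the Hilbert space of real functions of $X$, with inner product
$\langle f,g\rangle=\E[fg]$ and norm $\|\cdot\|$. The operator
$P_Uf=\E[f\,|\,X_{V\setminus U}]$ is an orthogonal projection, and
$\E\Var_Uf=\|f-P_Uf\|^2$. If $d(U,U')\ge2$, then $X_U$ and $X_{U'}$ are
conditionally independent given the remaining sites, so $P_U$ and $P_{U'}$
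commute.

The first lemma is the usual submultiplicativity of maximal correlation along a
Markov chain.

\begin{lemma}\label{l:submult}
For a Markov field, $\rho(m+m')\le\rho(m)\rho(m')$.
\end{lemma}

\begin{proof}
Let $d(S,T)\ge m+m'$, and let $f(X_S)$ and $g(X_T)$ have mean zero. Put
$U=\{v\in V:d(v,S)<m\}$ and $W=\{v\in V:d(v,S)=m\}$. Since
$\partial U\subset W$, the function $P_Uf$ equals $\E[f\,|\,X_W]$, which has norm
at most $\rho(m)\|f\|$. Since $d(W,T)\ge m'$,
\[
\langle f,g\rangle=\langle P_Uf,g\rangle\le\rho(m')\rho(m)\|f\|\,\|g\|.\qedhere
\]
\end{proof}

The next lemma is a Poincar\'e inequality for a dynamics with two large blocks.

\begin{lemma}\label{l:two}
If $d(S,T)\ge m$, then, for every $f$,
\[
\bigl(1-\rho(m)\bigr)\Var f\le\E\Var_{V\setminus S}f+\E\Var_{V\setminus T}f.
\]
\end{lemma}

\begin{proof}
Assume $\E f=0$. Let $f_S=\E[f\,|\,X_S]$, $f_T=\E[f\,|\,X_T]$ and
$a=\|f_S\|^2+\|f_T\|^2$. Then
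\[
a=\langle f,f_S+f_T\rangle\le\|f\|\sqrt{(1+\rho(m))\,a},
\]
so $a\le(1+\rho(m))\|f\|^2$. The right-hand side in the lemma is $2\|f\|^2-a$.
\end{proof}

Finally, we can replace a function by one of small energy without changing its
correlations with distant sites. This is the detectability lemma of \cite{AALV},
and we reproduce the short proof of \cite{AAV}.

\begin{lemma}\label{l:sweep}
Let $X$ be a Markov field, let $f(X_S)$ have mean zero, and put
$D=(\Delta+1)^{2k+1}-1$. There is a mean-zero function $\phi$ such that:
\begin{enumerate}
\item[\rm(i)] $\clE_k(\phi)\le D^2\bigl(\|f\|^2-\|\phi\|^2\bigr)$;
\item[\rm(ii)] $\langle\phi,g\rangle=\langle f,g\rangle$ for every $g(X_T)$ with
$d(S,T)>2k$;
\item[\rm(iii)] if $k=0$, then $\phi$ is a function of $X_{S\cup\partial S}$.
\end{enumerate}
\end{lemma}

\begin{proof}
List the nonempty blocks $B(v,k)$ as $B_1,\ldots,B_N$, beginning with those that
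miss $S$. Put $Q_j=I-P_{B_j}$, $f_0=f$, $f_j=P_{B_j}f_{j-1}$ and $\phi=f_N$. The
blocks that miss $S$ leave $f$ unchanged. The others miss $T$, so they leave $g$
unchanged. This gives (ii), and (iii) follows from the Markov property.

For (i), note that $Q_if_i=0$. For $j>i$ we have
$\|Q_if_j\|\le\|Q_if_{j-1}\|$ if $Q_i$ and $Q_j$ commute, and
$\|Q_if_j\|\le\|Q_if_{j-1}\|+\|Q_jf_{j-1}\|$ in any case. Each $Q_i$ fails to
commute with at most $D$ of the $Q_j$. By the Cauchy--Schwarz inequality,
\[
\sum_i\|Q_i\phi\|^2\le D^2\sum_j\|Q_jf_{j-1}\|^2
=D^2\bigl(\|f\|^2-\|\phi\|^2\bigr).\qedhere
\]
\end{proof}

By (iii), to bound the correlations of $X_S$ we need a Poincar\'e inequality only
for functions of $X_{S\cup\partial S}$. Such an inequality can hold for all small
$S$ while failing globally.

\section{Proofs}\label{s:proofs}

We begin with Theorem~\ref{t:ising}. Its proof uses two published inequalities.
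\begin{enumerate}
\item[(A)] \cite{EKZ} If a law on $\{-1,1\}^V$ is proportional to
$\exp(\frac12x^TKx+h^Tx)$, where $K$ is positive semidefinite with $\|K\|<1$ and
$h$ is arbitrary, then $(1-\|K\|)\Var f\le\sum_v\E\Var_{\{v\}}f$ for all $f$.
\item[(B)] \cite{BL} If $Y$ has density proportional to $e^{-H}$ on an interval
where $H''\ge\kappa>0$, then $\Var g(Y)\le\kappa^{-1}\E[g'(Y)^2]$ for smooth,
bounded $g$.
\end{enumerate}
The auxiliary Gaussian variable used below is the Hubbard--Stratonovich transform
of the top eigendirection; compare \cite{BB,KLR}.

\medskip
\noindent\emph{Proof of Theorem~\ref{t:ising}.}
Let $A$ be the adjacency matrix, let $M=M(x)=\sum_vx_v$, and put
\[
J_0=\frac{24}{\Delta}A-\frac{24}{n}\one\one^T.
\]
Then $J_0\one=0$ and $\|J_0\|\le0.24$, and the weight \eqref{e:ising} equals
\begin{equation}\label{e:weight}
\exp\Bigl(\tfrac12x^TJ_0x+\frac{12M^2}{n}+2M\Bigr),
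\qquad\text{with }\bigl|\tfrac12x^TJ_0x\bigr|\le\frac n8.
\end{equation}
Given $X$, let $Y$ be normal with mean $M/n$ and variance $1/(24n)$. The joint
density of $(X,Y)$ is proportional to
\[
\exp\bigl(\tfrac12x^TJ_0x+(2+24y)M-12ny^2\bigr).
\]
Write $\E_y$, $\Var_y$ and $\Cov_y$ for moments given $Y=y$. The density of $Y$
is proportional to $e^{-H(y)}$, where
\[
H(y)=12ny^2-\log Z(y),\qquad
Z(y)=\sum_x\exp\bigl(\tfrac12x^TJ_0x+(2+24y)M\bigr).
\]

\emph{The dominant phase.}
Let $\Gamma$ be the event $\{Y\ge\frac12\}$. We have
\[
e^{-n/8}\le Z(y)\,e^{-n|2+24y|}\le2^ne^{n/8},
\]
and the ratio of these two bounds is less than $e^n$. Also,
\[
e^{-12ny^2+n|2+24y|}
=e^{14n}\max\bigl\{e^{-12n(y-1)^2},\,e^{-4n-12n(y+1)^2}\bigr\}.
\]
Integrating, and using the Gaussian tail bound, gives
\begin{equation}\label{e:tail}
\Prob(\Gamma^c)\le e^n\bigl(e^{-3n}+e^{-4n}\bigr)\le2e^{-2n}.
\end{equation}

Adding a multiple of the identity to $J_0$ does not change the law of $X$ given
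$Y$. So (A), with $K=J_0+\frac14I$, gives
\begin{equation}\label{e:conditional}
\Var_y\phi\le2\sum_v\E_y\Var_y\bigl(\phi\,|\,X_{V\setminus\{v\}}\bigr)
\end{equation}
for every function $\phi$ of $X$. Further conditioning lowers the expected
variance, so averaging over $y$ yields
\begin{equation}\label{e:averaged}
\E\Var(\phi\,|\,Y)\le2\,\clE_0(\phi).
\end{equation}

We next apply \eqref{e:conditional} to $M$, with $y\ge\frac12$. The matrix
$J_1=J_0+\frac{24}{n}I$ has zero diagonal and norm at most $\frac12$. Given $Y=y$
and the other spins, the variance of $X_v$ is
$\operatorname{sech}^2(2+24y+(J_1x)_v)$. Since $\sum_v(J_1x)_v^2\le n/4$, at most
$n/400$ sites have $|(J_1x)_v|>10$. At each of the other sites the variance is at
most $\operatorname{sech}^24<1/400$. Hence, for $y\ge\frac12$,
\[
\Var_yM\le\frac{n}{100},\qquad H''(y)=24n-24^2\Var_yM\ge18n.
\]

\emph{A Poincar\'e inequality with a remainder.}
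Let $\phi$ be a function of $X$ with mean zero, and put $g(y)=\E_y\phi$. For
$y\ge\frac12$,
\[
g'(y)^2=24^2\Cov_y(\phi,M)^2\le6n\Var_y\phi.
\]
By (B), $\Var(g(Y)\,|\,\Gamma)\le\frac13\E[\Var(\phi\,|\,Y)\,|\,\Gamma]$. With
$a=\E[\phi\,|\,\Gamma]$, the law of total variance and \eqref{e:averaged} now give
\[
\E\bigl[(\phi-a)^2;\Gamma\bigr]\le\tfrac43\,\E\Var(\phi\,|\,Y)\le3\,\clE_0(\phi).
\]
Since $a\Prob(\Gamma)=-\E[\phi;\Gamma^c]$ and $\Prob(\Gamma^c)\le\Prob(\Gamma)$,
the Cauchy--Schwarz inequality shows that
$a^2\Prob(\Gamma)\le\E[\phi^2;\Gamma^c]$. Therefore
\begin{equation}\label{e:remainder}
\|\phi\|^2\le3\,\clE_0(\phi)+2\,\E[\phi^2;\Gamma^c].
\end{equation}

Suppose that $\phi$ depends only on $X_W$, where $|W|\le n/53$. The local field
in \eqref{e:ising} has modulus at most $26$, so $X$ is $e^{-53}$-positive. Every
value of $X_W$ thus has probability at least $e^{-n}$, and \eqref{e:tail} gives
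the pointwise bound $\Prob(\Gamma^c\,|\,X_W)\le2e^{-n}$. The last term of
\eqref{e:remainder} is then at most $4e^{-n}\|\phi\|^2$, and we conclude that
\begin{equation}\label{e:small}
\|\phi\|^2\le4\,\clE_0(\phi)
\qquad\text{for mean-zero }\phi(X_W)\text{ with }|W|\le n/53.
\end{equation}

\emph{Decay of correlations.}
Choose $m_0=m_0(\Delta)$ so that $(\Delta+1)100^{1-m_0}\le1/53$, and let
$d(S,T)\ge m_0$. Then $\one_S^T(A/\Delta)^{m_0-1}\one_T=0$, and the eigenvalue
assumption gives
\[
\frac{|S|\,|T|}{n}\le100^{1-m_0}\sqrt{|S|\,|T|}.
\]
The smaller set, say $S$, therefore satisfies $|S\cup\partial S|\le n/53$. Given
a mean-zero $f(X_S)$, take $\phi$ from Lemma~\ref{l:sweep} with $k=0$. By (i),
(iii) and \eqref{e:small},
\[
\|\phi\|^2\le4\Delta^2\bigl(\|f\|^2-\|\phi\|^2\bigr).
\]
By (ii), it follows that $\rho(m_0)^2\le4\Delta^2/(1+4\Delta^2)$.
Lemma~\ref{l:submult} turns this into exponential decay, with constants depending
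only on $\Delta$.

\emph{The gap.}
Every block has at most $s=(\Delta+1)^k$ sites. Let $F$ be the indicator of
$\{M<0\}$. Its variance within a block vanishes unless $|M|\le2s$, so
$\clE_k(F)\le n\,\Prob(|M|\le2s)$. By \eqref{e:weight}, the configurations with
$|M|\le2s$ have total weight at most
\[
2^n\exp\bigl(n/8+48s^2/n+4s\bigr),
\]
which is less than $e^{0.9n}$ for large $n$. The all-minus configuration alone
has weight $e^{10n}$. Comparing $x$ with $-x$ shows that
$\Prob(M<0)\le\frac12$, so $\Var F\ge\frac12\Prob(M<0)$. Hence
$\gamma_k\le2ne^{-9.1n}\le e^{-9n}$ for large $n$.
\qed

\medskip

The next proof uses two standard facts about the projective plane. Its first
homology group over $\F_2$ has exactly one nonzero element, and the mod $2$
intersection number of this element with itself is one.

\medskip
\noindent\emph{Proof of Theorem~\ref{t:plane}.}
Divide $[-L,L]^2$ into unit squares, and identify each boundary point $z$ with
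$-z$. The result is a cellulation of the projective plane. Let $\clZ$ be its space
of cycles over $\F_2$, that is, the sets of edges having even degree at every
vertex. Let $\xi$ be uniformly distributed on $\clZ$.

The folding map $(x,y)\mapsto(|x|,|y|)$ respects the identification. Assign each
edge to a site of $V=\{0,\ldots,L\}^2$ by folding its midpoint and rounding both
coordinates down. Let $X_v$ list the values of $\xi$ on the edges assigned to
$v$. There are at most eight of these.

The edges at any one vertex are assigned to sites at mutual distance at most one.
The law of $X$ is thus a product of factors on cliques, and $X$ is a Markov
field. The edges of any one face are also assigned to sites at mutual distance at
most one.

\emph{Independence.}
Let $d(S,T)\ge2$, and let $a$ and $b$ be sets of edges assigned to $S$ and to $T$,
respectively, viewed as vectors over $\F_2$. The expectation of
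$(-1)^{(a+b)\cdot\xi}$ is one if $a+b\in\clZ^\perp$, and zero otherwise. To prove
that $X_S$ and $X_T$ are independent, it therefore suffices to show that
$a+b\in\clZ^\perp$ implies $a\in\clZ^\perp$.

Suppose $a+b\in\clZ^\perp$. The boundary of each face belongs to $\clZ$, and no
face has edges in both $a$ and $b$. So each of $a$ and $b$ meets every face
boundary in an even number of edges. Their dual edges therefore form cycles $a^*$
and $b^*$ of the dual cellulation, and these cycles are disjoint.

For $z\in\clZ$, the product $a\cdot z$ is the intersection number of $a^*$ with
$z$, and likewise for $b$. If $a\notin\clZ^\perp$, then also $b\notin\clZ^\perp$,
so both $a^*$ and $b^*$ represent the nonzero homology class. Their intersection
number is then one, which is impossible for disjoint cycles. Hence $\rho(2)=0$.

\emph{A conserved function.}
Let $\Phi\in\{0,1\}$ be the homology class of $\xi$. For $0\le i,j<L$, consider
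the polygonal path through the points
\[
(L,\,j+\tfrac12),\qquad(i+\tfrac12,\,j+\tfrac12),\qquad
(i+\tfrac12,\,-j-\tfrac12),\qquad(-L,\,-j-\tfrac12).
\]
Its endpoints are identified, so it is a cycle of the dual cellulation. The
horizontal axis is an element of $\clZ$, and the path crosses it exactly once. So
both are nonzero in homology. It follows that $\Phi$ is a fair bit, and that it
equals the parity of the number of edges of $\xi$ crossed by the path.

Every edge crossed is assigned to a site with first coordinate $i$ or second
coordinate $j$. If $2k+1<L$, then for any block $B(v,k)$ we can choose $i$ and $j$
so that all these sites lie outside the block. Thus $\clE_k(\Phi)=0$, while
$\Var\Phi=\frac14$.
\qed

\medskip

The function $\Phi$ can be read from a set of sites avoiding any given block, so
the dynamics preserves it. But any two sets from which it can be read must touch,
so it creates no correlation at a distance.

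\medskip
\noindent\emph{Proof of Theorem~\ref{t:positive}.}
Let $S$ and $T$ be the sets of sites of $V$ whose first coordinate is congruent
modulo $2m$ to $0$ and to $m$, respectively. Define the strips
\[
U_j=\{v\in V:|v_1-jm|<m\},\qquad j\in\Z.
\]
Then $V\setminus S$ is the union of the odd strips, and these are conditionally
independent given $X_S$. The same holds for $T$ and the even strips. By
Lemma~\ref{l:two} and the Efron--Stein inequality,
\begin{equation}\label{e:strips}
\bigl(1-\rho(m)\bigr)\Var f\le\sum_j\E\Var_{U_j}f.
\end{equation}

Fix a strip $U$ and condition on $X_{V\setminus U}$. Let $Y_1,\ldots,Y_N$ be the
configurations on its successive rows, some of which may be empty. They form a
Markov chain. Given all other rows, each $Y_i$ takes each of its values with
probability at least $p=\epsilon^{2m-1}$. Put $\ell=\lceil2/p\rceil+1$, and
consider the dynamics that resamples one of the $N+\ell-1$ nonempty intervals of
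rows $[i,i+\ell-1]\cap[1,N]$, chosen uniformly.

Take two configurations that differ in one row. Exactly $\ell$ of the intervals
contain this row, and resampling any of them removes the difference. At most two
other intervals are adjacent to the row. On such an interval, read away from the
differing row, the two conditional laws are Markov chains with the same
transition probabilities, all at least $p$. They can be coupled to meet with
probability at least $p$ at each step, which leaves at most $1/p$ new differences
on average. The remaining intervals create none.

The expected number of differing rows therefore falls by at least
$1/(N+\ell-1)$. By path coupling, the dynamics contracts the corresponding
Wasserstein distance by the factor $1-1/(N+\ell-1)$. Its gap is then at least
$1/(N+\ell-1)$ \cite[Theorems~13.1 and~14.6]{LP}. Equivalently,
\[
\E\Var_Uf\le\sum_R\E\Var_Rf,
\]
where $R$ runs over the sets of sites covered by the intervals.

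Each $R$ has at most $s=\ell(2m-1)$ sites. Given $X_{V\setminus R}$, every
configuration on $R$ has probability at least $\epsilon^s$. Let $\delta$ be the
largest change in $f$ caused by altering one site of $R$, with $X_{V\setminus R}$
held fixed. Then
\[
\Var_Rf\le s^2\delta^2
\le s^2\epsilon^{-s-1}\sum_{v\in R}\E\bigl[\Var_{\{v\}}f\,\big|\,X_{V\setminus R}\bigr].
\]
Every site lies in at most two strips, and in $\ell$ of the sets $R$ for each.
Substituting in \eqref{e:strips} proves the theorem, with
$c(\epsilon,m)=\epsilon^{s+1}/(2\ell s^2)$.
\qed

\medskip

It remains to prove the three propositions.

\medskip
\noindent\emph{Proof of Proposition~\ref{p:forward}.}
By Lemma~\ref{l:sweep}(i), $\gamma_k\|\phi\|^2\le D^2(\|f\|^2-\|\phi\|^2)$. With
(ii), this gives $\rho(2k+1)^2\le(1+\gamma_k/D^2)^{-1}$. Now apply
Lemma~\ref{l:submult}.
\qed

\medskip
\noindent\emph{Proof of Proposition~\ref{p:chain}.}
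The derivation of \eqref{e:strips} does not use positivity, and it applies on
$\Z$, where $U_j=B(jm,m-1)$.
\qed

\medskip
\noindent\emph{Proof of Proposition~\ref{p:ferro}.}
Write $\theta=\rho(m)$. Divide $V$ into $q\le(\Delta+1)^m$ classes, such that
distinct sites in one class are at distance at least $m$. Consider a sum
$\sum_va_vX_v$ over one class. Following \cite{Bra92}, split its terms into two
sums $Z_+$ and $Z_-$. For every such split,
\[
\Var(Z_++Z_-)\le\frac{1+\theta}{1-\theta}\,\Var(Z_+-Z_-).
\]
The average of $\Var(Z_+-Z_-)$ over all splits is $\sum_va_v^2$. Summing over the
classes, the covariance matrix of $X$ has norm at most
$\chi=q(1+\theta)/(1-\theta)$.

We now argue as in \cite{BD}, in the language of stochastic localization
\cite{CE}. Let $J$ be the symmetric matrix of couplings, and put
$K=J+\beta\Delta I$. Then $K$ is positive semidefinite and $\|K\|\le2\beta\Delta$.
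Let $Y_t=tK^{1/2}X+B_t$, where $B$ is an independent standard Brownian motion.
For $t\le1$, the law of $X$ given $Y_t$ is an Ising model with couplings $(1-t)J$
and a random external field. Write $\Var_t$ and $\Cov_t$ for its moments.

In a ferromagnet with an arbitrary field, spin covariances are nonnegative by the
FKG inequality. By the inequality of Ding, Song and Sun \cite{DSS}, they are at
most their values in zero field. The zero-field values increase with the
couplings, by Griffiths' inequality. The matrix $\Cov_t(X)$ thus lies entrywise
between $0$ and $\Cov(X)$, and so it has norm at most $\chi$. By It\^o's formula,
\[
\frac{d}{dt}\,\E\Var_tf=-\E\bigl|K^{1/2}\Cov_t(X,f)\bigr|^2
\ge-2\beta\Delta\chi\,\E\Var_tf.
\]
At $t=1$ the conditional law is a product measure. The Efron--Stein inequality,
and the fact that conditioning lowers expected variance, give
$\E\Var_1f\le\clE_0(f)$. Hence $\Var f\le e^{2\beta\Delta\chi}\clE_0(f)$.
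\qed

\begin{thebibliography}{99}

\bibitem{AALV}
D.~Aharonov, I.~Arad, Z.~Landau, and U.~Vazirani.
The detectability lemma and its applications to quantum Hamiltonian complexity.
\emph{New J. Phys.}, 13:113043, 2011.

\bibitem{AAV}
A.~Anshu, I.~Arad, and T.~Vidick.
Simple proof of the detectability lemma and spectral gap amplification.
\emph{Phys. Rev. B}, 93:205142, 2016.

\bibitem{BB}
R.~Bauerschmidt and T.~Bodineau.
A very simple proof of the LSI for high temperature spin systems.
\emph{J. Funct. Anal.}, 276:2582--2588, 2019.

\bibitem{BD}
R.~Bauerschmidt and B.~Dagallier.
Log-Sobolev inequality for near critical Ising models.
\emph{Comm. Pure Appl. Math.}, 77:2568--2576, 2024.

\bibitem{BKMP}
N.~Berger, C.~Kenyon, E.~Mossel, and Y.~Peres.
Glauber dynamics on trees and hyperbolic graphs.
\emph{Probab. Theory Related Fields}, 131:311--340, 2005.

\bibitem{Bra92}
R.C.~Bradley.
On the spectral density and asymptotic normality of weakly dependent random
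fields.
\emph{J. Theoret. Probab.}, 5:355--373, 1992.

\bibitem{Bra05}
R.C.~Bradley.
Basic properties of strong mixing conditions. A survey and some open questions.
\emph{Probab. Surveys}, 2:107--144, 2005.

\bibitem{BL}
H.J.~Brascamp and E.H.~Lieb.
On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including
inequalities for log concave functions, and with an application to the diffusion
equation.
\emph{J. Funct. Anal.}, 22:366--389, 1976.

\bibitem{CE}
Y.~Chen and R.~Eldan.
Localization schemes: A framework for proving mixing bounds for Markov chains.
In \emph{Proc. 63rd IEEE Symposium on Foundations of Computer Science}, 2022.

\bibitem{DSS}
J.~Ding, J.~Song, and R.~Sun.
A new correlation inequality for Ising models with external fields.
\emph{Probab. Theory Related Fields}, 186:477--492, 2023.

\bibitem{EKZ}
R.~Eldan, F.~Koehler, and O.~Zeitouni.
A spectral condition for spectral gap: Fast mixing in high-temperature Ising
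models.
\emph{Probab. Theory Related Fields}, 182:1035--1051, 2022.

\bibitem{FM}
M.H.~Freedman and D.A.~Meyer.
Projective plane and planar quantum codes.
\emph{Found. Comput. Math.}, 1:325--332, 2001.

\bibitem{Fri}
J.~Friedman.
A proof of Alon's second eigenvalue conjecture and related problems.
\emph{Mem. Amer. Math. Soc.}, 195(910), 2008.

\bibitem{KB}
M.J.~Kastoryano and F.G.S.L.~Brand\~ao.
Quantum Gibbs samplers: The commuting case.
\emph{Comm. Math. Phys.}, 344:915--957, 2016.

\bibitem{KLR}
F.~Koehler, H.~Lee, and A.~Risteski.
Sampling approximately low-rank Ising models: MCMC meets variational methods.
In \emph{Proc. 35th Conference on Learning Theory}, 2022.

\bibitem{LP}
D.A.~Levin and Y.~Peres.
\emph{Markov Chains and Mixing Times}.
American Mathematical Society, Providence, second edition, 2017.

\bibitem{Mar}
F.~Martinelli.
Lectures on Glauber dynamics for discrete spin models.
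In \emph{Lecture Notes in Math.}, volume 1717, pages 93--191. Springer, 1999.

\bibitem{MOS}
F.~Martinelli, E.~Olivieri, and R.H.~Schonmann.
For 2-D lattice spin systems weak mixing implies strong mixing.
\emph{Comm. Math. Phys.}, 165:33--47, 1994.

\bibitem{MSW}
F.~Martinelli, A.~Sinclair, and D.~Weitz.
Glauber dynamics on trees: Boundary conditions and mixing time.
\emph{Comm. Math. Phys.}, 250:301--334, 2004.

\bibitem{Pey}
R.~Peyre.
Tensorizing maximal correlations.
arXiv:1004.1602, 2010.

\bibitem{SZ}
D.W.~Stroock and B.~Zegarlinski.
The logarithmic Sobolev inequality for discrete spin systems on a lattice.
\emph{Comm. Math. Phys.}, 149:175--193, 1992.

\end{thebibliography}

\end{document}
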